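\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rmq}{\ensuremath{\textsc{rmq}}}

\title{Range Minimum Queries within One Bit of Optimal Space, Constructed in Place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Answering range minimum queries on an array of $n$ objects without consulting the array requires $\log C_n=2n-\Theta(\log n)$ bits, where $C_n$ is the $n$'th Catalan number. For every $t\le 2\log n/\log\log n$, we give a word-RAM scheme of $\lceil\log C_n+n/\log^t n\rceil$ bits with worst-case query time $O(t)$. In particular, $\lceil\log C_n\rceil+1$ bits suffice for query time $O(\log n/\log\log n)$. Queries use a table of $O(n^\epsilon)$ bits that does not depend on the array. The scheme is constructed deterministically in linear time, with $2n+o(n)$ comparisons and only $O(\log n)$ bits of working space.
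\end{abstract}

\section{Introduction}
Let $A[1,n]$ be an array over a totally ordered universe. The \emph{range minimum query} (RMQ) $\rmq_A(i,j)$ returns the position of the smallest element of $A[i,j]$; we break ties in favor of the rightmost one. Text indexes and document retrieval systems often need only this position and never the value, so that the array can be discarded after preprocessing \cite{sadakane07,fischer10}. This gives the following task.

\begin{problem}[Non-Systematic RMQ]
\begin{description}
\item[Given:] a read-only array $A[1,n]$ whose elements can be compared.
\item[Compute:] a small data structure, the \emph{scheme}, from which all RMQs on $A$ can be answered quickly without $A$.
\end{description}
\end{problem}

The answers to all queries determine the Cartesian Tree of $A$, and there are $C_n=\binom{2n}{n}/(n+1)$ such trees. A scheme therefore needs $\log C_n$ bits, and its construction needs $\log C_n$ comparisons.\footnote{Logarithms are binary, and space is counted in bits.} The space used beyond $\log C_n$ is the \emph{redundancy}. We are interested in four resources at once: redundancy, query time, construction time, and working space during the construction.

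\subsection{Previous Solutions for RMQ}
Tbl.~\ref{tbl:schemes} lists the worst-case bounds closest to ours. Our starting point is the theorem of Fischer \cite{fischer10}, also published with Heun \cite{fh11}. It achieves constant query time with redundancy $O(n\log\log n/\log n)$, and a linear-time construction with $n+o(n)$ bits of working space. Later work has proceeded in two directions.

\begin{table}[t]
\centering
\caption{Non-systematic schemes. Working space excludes the input and the final scheme. The last row assumes an input-independent table of $O(n^\epsilon)$ bits at query time.}
\label{tbl:schemes}
\begin{tabular}{|l|c|c|c|}
\hline
reference & final space & ~query time~ & ~working space~\\\hline\hline
\cite{gbt84} & $O(n\log n)$ & $O(1)$ & $O(n\log n)$\\\hline
\cite{sadakane07} & $4n+o(n)$ & $O(1)$ & $O(n\log n)$\\\hline
\cite{fischer10,fh11} & $2n+O(n\log\log n/\log n)$ & $O(1)$ & $n+o(n)$\\\hline
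\cite{drs17} & $2n+o(n)$ & $O(1)$ & $o(n)$\\\hline
\cite{patrascu08,ns14,ly20} & ~$2n+n/(\frac{\log n}{t})^t+\tilde O(n^{3/4})$~ & $O(t)$ & --\\\hline\hline
\textbf{this article} & $\lceil\log C_n+n/\log^t n\rceil$ & $O(t)$ & $O(\log n)$\\\hline
\end{tabular}
\end{table}

\subsubsection{Smaller Redundancy.}
Navarro and Sadakane \cite{ns14} apply P\u{a}tra\c{s}cu's spill-over technique \cite{patrascu08} to their range min-max tree. As worked out by Liu and Yu \cite{ly20}, this gives query time $O(t)$ with redundancy $n/(\frac{\log n}{t})^t+\tilde O(n^{3/4})$. Already for redundancy $n^{0.9}$, the resulting query time is $\Theta(\log n)$. For rank queries on bit-vectors, Yu \cite{yu19} obtained redundancy $n/(\log n)^{\Omega(t)}+n^{1-c}$ on the word-RAM, for some fixed $c>0$. His structure does not find minima.

Liu and Yu \cite{ly20} also proved the first lower bound for non-systematic RMQ beyond counting. Liu \cite{liu21} strengthened it: in the cell-probe model with words of $\Theta(\log n)$ bits, query time $t$ forces redundancy $n/(\log n)^{O(t\log^2t)}$.

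\subsubsection{Smaller Working Space.}
Fischer asked for an in-place construction, meaning $2n+o(n)$ bits in total. Davoodi, Raman and Satti \cite{drs17} provide one. They compute a bare parenthesis encoding with $O(\sqrt n\log n)$ bits of working space, and then add the query structures with $o(n)$ bits. The compressed stack of Barba et al.~\cite{barba15} runs stack algorithms, such as the one computing this encoding, in linear time with $O(n^\epsilon)$ words.

\subsection{Our Results}
We improve on both directions with a single scheme.
\begin{enumerate}
\item On the word-RAM, the redundancy drops to $n/\log^t n$, all the way down to the last bit. The tables shrink to $O(n^\epsilon)$ bits for any fixed $\epsilon>0$.
\item The construction takes linear time and is in-place in the strict sense. Apart from the memory of the final scheme, it uses a constant number of words, even when that memory has at most one bit to spare.
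\end{enumerate}

\begin{theorem}
\label{thm:main}
Fix $\epsilon>0$. Let $n\ge4$, and let $t$ be an integer with $1\le t\le2\log n/\log\log n$. Every array $A$ of $n$ totally ordered objects has a scheme of at most
\[
\left\lceil\log C_n+\frac{n}{\log^t n}\right\rceil
\]
bits that answers RMQs in $O(t)$ worst-case time without access to $A$, using a table of $O(n^\epsilon)$ bits that depends only on $n$ and $\epsilon$. The scheme can be constructed deterministically in $O(n)$ time, with $2n+o(n)$ comparisons and $O(\log n)$ bits in addition to the input and the scheme. The construction does not need to be given the table.
\end{theorem}

The largest $t$ gives $\lceil\log C_n\rceil+1$ bits. Using the theorem with $\epsilon/2$ and storing the table inside the scheme gives a bound in which everything is counted.

\begin{corollary}
\label{cor:all}
For large $n$ and every $r$ with $n^\epsilon\le r\le n$, there is a scheme of $\log C_n+r$ bits, including all tables, with query time $O(1+\log(n/r)/\log\log n)$. It can be constructed within the bounds of Thm.~\ref{thm:main}.
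\end{corollary}

The construction time is optimal, the number of comparisons is optimal up to lower-order terms, and the working space is that of $O(1)$ array indices. By Liu's bound, which also holds in the presence of tables, the query time is optimal for constant $t$ and within a factor $O(\log^2t)$ of optimal in general. We prove no new lower bound, and for $r<n^\epsilon$ the table remains outside the stated space.

We use a range min-max tree \cite{ns14} with spill-over codes \cite{patrascu08}. The difficulty is to give every node $\log^{\Omega(1)}n$ children, although their minima occupy many words and must be encoded almost without loss. We expose the leading bits of these numbers only until their order and their codes are determined, much as in lazy random sampling \cite{ky76}. If $O(\log n)$ bits get exposed, small tables and constant-degree polynomials suffice to encode them. If more get exposed, the node is so unusual that a wasteful encoding still fits. Approximating binomial coefficients by polynomials with nonnegative terms, and letting rare inputs pay for their own overhead, are ideas from Yu's work on rank and on dictionaries \cite{yu19,yu20}.

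\subsection{Outline}
Sect.~\ref{sect:prelim} collects the tools. Sect.~\ref{sect:new} describes the scheme and its queries, assuming suitable codes for the nodes. Sect.~\ref{sect:codes} supplies these codes. Sect.~\ref{sect:constr} gives the construction, and Sect.~\ref{sect:app} an application to trees.

\section{Preliminaries}
\label{sect:prelim}
We use the word-RAM with words of $\Theta(\log n)$ bits, including multiplication and division. The memory reserved for the scheme may be read and written during the construction. We write $[k]=\{0,\dots,k-1\}$, put $N=n+1$ and $L=\lceil\log N\rceil$, and imagine a sentinel $A[N]=-\infty$.

Fix a small constant $\gamma>0$ and let $\kappa=\lfloor\gamma^2L\rfloor$. The constants hidden in $O(\gamma)$, $O(\gamma L)$ and $O(1/\gamma)$ are absolute, and we choose $\gamma$ so small that every $n^{O(\gamma)}$ below is at most $n^{\min(\epsilon,1/10)}$. Other hidden constants may depend on $\gamma$. A \emph{table} has $n^{O(\gamma)}$ bits and is independent of $A$. We assume that $n$ is large; below any constant threshold, one stores the number of the Cartesian Tree.

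\subsection{Depth Sequences}
\label{sect:depth}
Scan $A$ from left to right with a stack. In step $i$, pop while the top position $k$ has $A[k]\ge A[i]$, and then push $i$. Let $c_i$ be the number of pops, and let the \emph{depth} $d_i$ be the number of positions below $i$ on the stack. After step $i$, the stack holds exactly the strict record minima met when reading $A[1,i]$ from right to left. The scan makes at most $2n$ comparisons. Up to an offset of one, $d_i$ is the depth of $i$ in Fischer's 2d-Min-Heap, and the next lemma restates his reduction \cite{fischer10} (see also \cite{fn17}).

\begin{lemma}
\label{lemma:depth}
The rightmost minima of $A[i,j]$ and of $d_i,\dots,d_j$ have the same position.
\end{lemma}
\textit{Proof.} Let $k=\rmq_A(i,j)$. For $k<l\le j$, position $k$ lies below $l$ on the stack, so $d_l>d_k$. The positions below $k$ are all smaller than $i$. They therefore lay below every $l$ with $i\le l<k$, so $d_l\ge d_k$.\hfill\qed

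\subsection{Counting Patterns}
\label{sect:patterns}
A \emph{pattern} of \emph{size} $m$ is a sequence of $m$ nonnegative integers. We draw it as a path, in which an entry $c$ stands for $c$ down-steps followed by one up-step. An interval of $A$ has the pattern formed by its $c_i$. The up-steps of this path start at the heights $d_i$.

The \emph{summary} $(a,b)$ of a pattern gives the heights of the start and of the end above the lowest point. Thus $a\ge0$ and $1\le b\le m$, and the path has \emph{length} $\nu=2m+a-b\ge\max(m,a+b)$. For all integers $a,b\ge0$ define
\[
q_m(a,b)=\frac{1}{\nu2^\nu}\binom{\nu}{m-b},\qquad p_m(a,b)=(a+b)\,q_m(a,b),
\]
where both are $0$ if $b>m$.

\begin{lemma}
\label{lemma:count}
Let $m\ge256$.
\begin{enumerate}
\item For $b\ge1$, exactly $2^\nu p_m(a,b)$ patterns of size $m$ have summary $(a,b)$. Moreover, $\sum_{a\ge0,b\ge1}p_m(a,b)=1$.
\item $q_m(a,b)=O(m^{-3/2})$ and $p_m(a,b)=O(m^{-1}2^{-(a+b)/\sqrt m})$.
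\item If $\sqrt m\le V\le m/2$, then $q_m$ extends to a smooth positive function on $[0,V]^2$ whose partial derivatives of any fixed order $k$ are $O((V/m)^kq_m)$.
\end{enumerate}
\end{lemma}
\textit{Proof.} (1) Without their last step, these are the paths of $\nu-1$ steps from height $a$ to height $b-1$ that touch $0$ but not $-1$. By reflection there are $\binom{\nu-1}{m-b}-\binom{\nu-1}{m-b-1}=2^\nu p_m(a,b)$ of them. Summing $2^{-\nu}$ over all patterns gives $(\sum_{c\ge0}2^{-c-1})^m=1$.

(2) With $\ell=a+b$ we have $m-b=(\nu-\ell)/2$, so Stirling's formula gives $q_m=O(\nu^{-3/2}\exp(-\ell^2/4\nu))$. Hence $p_m=O(\nu^{-1}\exp(-\ell^2/8\nu))$. Since $\nu\le2m+\ell$, we have $\ell^2/8\nu\ge\min(\ell^2/32m,\ell/16)\ge\ell/\sqrt m-8$.

(3) Use $\ln q_m=-\nu\ln2+\ln\Gamma(\nu)-\ln\Gamma(m-b+1)-\ln\Gamma(m+a+1)$. As $(\ln\Gamma)'(x)=\ln x+O(1/x)$, its first derivatives are $O(V/m)$. Those of order $k\ge2$ are $O(m^{1-k})=O((V/m)^k)$. Now apply the chain rule.\hfill\qed

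We can evaluate $q_m(a,b)$ to $O(L)$ binary places with $O(1)$ words. First compute $4^{-m}\binom{2m}{m}=\prod_{i\le m}(1-1/2i)$. Then take $b+a$ steps to $2^{-\nu}\binom{\nu}{m-b}$, each a multiplication by a simple ratio that is at most $1$. In fixed-point arithmetic the rounding errors only add up. The time is $O(m+a+b)$, or $O(1+a+b)$ if the first product is reused. We always use this same routine, so all approximations below are reproducible.

\subsection{Ranking in Constant Time}
To \emph{rank} a finite set is to compute a fixed bijection onto an initial segment of the integers, and to \emph{unrank} is to compute its inverse. A \emph{comparison formula} is a Boolean combination of conditions $x<y$ and $x=y$ between variables.

\begin{lemma}
\label{lemma:tools}
With tables, the following take $O(1)$ time.
\begin{enumerate}
\item Predecessor search in a fixed list of $n^{O(\gamma)}$ integers of $O(L)$ bits.
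\item Counting, ranking and unranking the solutions of a fixed comparison formula with $O(1)$ variables over $[W]$, where $W\le2^L$ and the values of some variables are prescribed.
\end{enumerate}
\end{lemma}
\textit{Proof.} For (1), use a trie of fan-out $2^\kappa$ that stores the answer at each missing edge.

For (2), split the solutions into $O(1)$ classes by the weak order of the variables. Within a class, one independently chooses a subset of known constant size from each gap left by the prescribed values. A subset $u_1<\dots<u_k$ of $\{0,1,\dots\}$ has rank $\sum_i\binom{u_i}{i}$. To unrank $R$ we need the largest $u$ with $\binom uk\le R$, which is within $k+1$ of $(k!R)^{1/k}$. A table indexed by the length and the leading $\kappa$ bits of $k!R$ gives this root with relative error $O(2^{-\kappa})$, and $O(1)$ Newton steps finish the computation.\hfill\qed

\section{The New Preprocessing Scheme}
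\label{sect:new}
Let $P\ge32L$ be a constant multiple of $L$. The constant depends on $\gamma$ and is determined in Sect.~\ref{sect:codes}.

\subsection{The Tree and Its Codes}
Put $\beta=\lceil\frac14\log L\rceil$, $J=\lfloor\log(N/P)\rfloor$ and $H=\lfloor J/\beta\rfloor\le4L/\log L$. We build a tree of height $H$ whose nodes are intervals of $A[1,N]$. The root has $2^{J-(H-1)\beta}$ children, and every other internal node has $2^\beta$. Each fan-out $B$ thus satisfies
\[
L^{1/4}\le B\le4\sqrt L .
\]
The children of a node of size $m$ end at the offsets $\lfloor im/B\rfloor$. Sizes at equal height differ by at most one, and the leaves have sizes in $[P,2P]$.

Let $\sigma_h$ be the least power of two whose square is at least every size at height $h$. So $\sigma_h^2\le2^{L+2}$, and $\sigma_{h+1}=\Theta(\sqrt B\sigma_h)$. The error that we allow at height $h$ is
\[
\delta_h=L^{6h}2^{-28L}\le2^{-4L}.
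\]

\begin{definition}
\label{def:code}
Consider a node of height $h$ whose pattern has size $m$, summary $(a,b)$ and length $\nu$. Put $\lambda=(a+b)/\sigma_h$. The node is \emph{tame} if $\lambda\le L$, and \emph{wild} otherwise. A \emph{code} for it consists of an integer $z\ge0$, the \emph{spill}, and a bit-string $\mu$, the \emph{body}, such that
\[
\begin{array}{lll}
|\mu|=\nu-P, & \quad z<2^P\big(p_m(a,b)+\delta_h\big) & \quad\text{if the node is tame},\\[2pt]
|\mu|=\nu-P-\lceil\lambda\rceil, & \quad z=0 & \quad\text{if it is wild}.
\end{array}
\]
\end{definition}

In an internal node, measure heights from the lowest point of its path. Let $y_i$ be the lowest height in child $i$, and let $x_{i-1}$ and $x_i$ be the heights at which this child starts and ends. Its summary $(a_i,b_i)$ then satisfies
\begin{equation}
\label{eq:heights}
a_i=x_{i-1}-y_i\ge0,\quad b_i=x_i-y_i\ge1,\qquad x_0=a,\quad x_B=b,\quad\min_iy_i=0 .
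\end{equation}
The lengths of the children telescope:
\begin{equation}
\label{eq:lengths}
\nu_1+\dots+\nu_i=2\lfloor im/B\rfloor+x_0-x_i .
\end{equation}

\begin{proposition}
\label{prop:codes}
All nodes can be given codes such that the body of an internal node begins with the bodies of its children. Given a node's summary, its spill and the address of its body, tables allow us to compute in $O(1)$ time:
\begin{enumerate}
\item in an internal node, any $y_i$, the rightmost minimum of any range $y_i,\dots,y_j$, and the summary, spill and address of any child;
\item in a leaf, the depth of any position relative to the leaf's minimum, and the rightmost minimum of any range.
\end{enumerate}
\end{proposition}

We prove this in Sect.~\ref{sect:codes}, and first derive the space and query bounds of Thm.~\ref{thm:main}.

\subsection{Size and Query Time}
\label{sect:size}
\subsubsection{Large $t$.}
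Suppose $\log^tn>n^{1/4}$, so that $H=O(t)$. The scheme is the body of the root, followed by its spill. Because of the sentinel, the root has summary $(0,1)$ and length $\nu=2n+1$. It is tame, and $2^\nu p_N(0,1)=C_n$. We compute a bound between $2^P(p_N(0,1)+\delta_H)$ and $2^P(p_N(0,1)+2\delta_H)$ and use it to fix the width of the spill. Since $C_n=\Omega(4^n/n^{3/2})$ and $\delta_H\le n^{-4}$, the scheme has at most
\[
\lceil\log(C_n+2^{\nu+1}\delta_H)\rceil\le\lceil\log C_n+1/n\rceil
\]
bits. This suffices, because $n/\log^tn\ge1/n$.

For $\rmq_A(i,j)$ we descend towards $i$ and $j$, adding up the $y$-values to obtain the minimum depth in each visited node. The range splits into at most two parts of leaves and $O(H)$ runs of siblings. Prop.~\ref{prop:codes} gives the minimum depth of each part in $O(1)$ time. We pick the rightmost part attaining the overall minimum, and descend to its rightmost minimum. By Lemma~\ref{lemma:depth} this is the answer.

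\subsubsection{Small $t$.}
Suppose $\log^tn\le n^{1/4}$, and let $h=4t+4$. Cut $A[1,N]$ at the positions $\lfloor iN/M\rfloor$ into $M=2^{J-h\beta}$ \emph{blocks}, and build a tree of height $h$ on each block. Blocks have size at most $n^{1/4+o(1)}$, and $M\le N/(PL^{t+1})$.

We concatenate the bodies of the blocks, which takes at most $2n+1$ bits. For every block we store its summary, spill, address and minimum depth. On these minima we add a constant-time RMQ-structure, which can be built in $O(M)$ time and words \cite{bf00}. The total is $2n+O(ML)\le\log C_n+n/(2\log^tn)$ bits. Queries proceed as before, with one additional run of blocks, in $O(h)=O(t)$ time.

\section{Encoding the Nodes}
\label{sect:codes}
We now prove Prop.~\ref{prop:codes} by induction on the height.

\subsection{Leaves}
Let $\tau$ be a large absolute constant. A leaf with $\nu\le\tau P$ is tame. We take the lexicographic rank $R<2^\nu p_m(a,b)$ of its path among those with the same summary. The lowest $\nu-P$ bits of $R$ are the body, and the rest is the spill.

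We unrank $\kappa$ steps at a time. The number of ways to complete a path depends only on $m$, $a$, $b$, the number of steps taken, the current height, and the lowest height so far. These have $O(\log L)$ bits. So each of the $O(1)$ rounds is a predecessor search as in Lemma~\ref{lemma:tools}(1). Both queries on the decoded path are then answered by tables, again $\kappa$ steps at a time.

If $\nu>\tau P$, we set $z=0$ and store two things. The first is the list of prefix sums of the pattern in Elias--Fano form \cite{elias74}: the lowest $\lfloor\log(\nu/m)\rfloor$ bits of each sum verbatim, and the differences of the remaining parts in unary. The unary part has $O(m)=O(L)$ bits, so any depth is available in $O(1)$ time.

The second is the path of at most $2m$ steps that results from scanning the leaf on its own, starting with an empty stack. By Lemma~\ref{lemma:depth} it gives the positions of all range minima. Together these take $m\log(\nu/m)+O(m)\le\nu/2\le\nu-P-\lceil\lambda\rceil$ bits, and we pad to the prescribed length.

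\subsection{Cutting a Spill into Layers}
For the rest of this section, fix an internal node of height $h+1$, and write $\sigma=\sigma_h$ and $\delta=\delta_h$. Quantities with index $i$ belong to child $i$, and $\Lambda=\sum_i\lambda_i$. The sequence $x_0,y_1,x_1,\dots,x_B$ has total variation $\sigma\Lambda$ and passes through $0$. Hence all its terms, and also $a+b$, are at most $\sigma\Lambda$.

Let $U=2^u$ be the least power of two above $BL\sigma$, so $\sigma\le U\le L^2\sigma$. If all children are tame, then all $x_i$ and $y_i$ lie in $[U]$. Put $K=\min(\kappa,u)$ and $W=2^{u-K}$. The first $K$ bits of a $u$-bit number are its \emph{high part}, and its residue modulo $W$ is its \emph{low part}.

Fix a child size $m'$. Call $\omega=(x,y,x')\in[U]^3$ \emph{admissible} if $y\le\min(x,x')$, and let
\[
f(\omega)=2^Pp_{m'}(x-y,x'-y),\qquad E_k=L^72^{P-k}\sigma^{-2}.
\]
Clearing all but the first $k$ bits of each coordinate gives another admissible triple $\omega^k$. The following lemma cuts the range of a child's spill into layers, where layer $k$ depends only on $\omega^k$.

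\begin{lemma}
\label{lemma:layers}
There are a constant $D$ and a finite list of comparison formulas $\Psi_j$, both depending only on $\gamma$, with the following property. The variables of $\Psi_j$ are the low parts of $\omega$ and a tuple $w\in[W]^D$. Let $\varphi_j(\omega)$ be the number of $w$ satisfying $\Psi_j$. If $P\ge(D+29)L$, then for admissible $\omega$ there are integers $0=g_0\le g_1(\omega)\le\dots\le g_K(\omega)$ and $\alpha_j(\omega)\ge0$ such that:
\begin{enumerate}
\item $g_k$ depends only on $\omega^k$, and $f-2E_k\le g_k\le f$;
\item $\alpha_j$ depends only on $\omega^K$, and $\alpha_j=O(L^22^P\sigma^{-2})$;
\item $G=g_K+\sum_j\alpha_j\varphi_j$ satisfies $f+2^P\delta\le G\le f+2^{P+1}\delta$.
\end{enumerate}
Each of these integers is computed from $O(1)$ values of $q_{m'}$, with arguments $O(U)$, by $O(1)$ operations on $O(L)$-bit numbers.
\end{lemma}
\textit{Proof.} We first show that
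\begin{equation}
\label{eq:lip}
|f(\omega)-f(\omega^k)|=O(E_k/L).
\end{equation}
If $\sigma\le L^3$, this follows from $f=O(2^P\sigma^{-2})$ and $2^k\le U\le L^5$. Otherwise Lemma~\ref{lemma:count}(3) applies with $V=O(U)$, and $V/m'=O(L^2/\sigma)$. On $[0,V]^2$ we have $q_{m'}=O(\sigma^{-3})$, so the gradient of $p_{m'}$ is $O(L^4\sigma^{-3})$. The arguments move by $O(U2^{-k})$, which gives (\ref{eq:lip}).

Let $\hat f$ be an integer within $1$ of $f$, and put $g_k=\max(0,\hat f(\omega^k)-E_k)$. Then $g_0=0$ because $f(0,0,0)=0$. Monotonicity and (1) follow from (\ref{eq:lip}) and $E_k=2E_{k+1}$. If $W=1$, then $\omega^K=\omega$. We then use only the formula ``true'', with coefficient $\hat f+\frac32 2^P\delta-g_K$.

Now let $W>1$. Then $K=\kappa$ and $\sigma>L^3$. Let $(a^\circ,b^\circ)$ be the arguments of $p_{m'}$ at $\omega^K$, and put
\[
\xi=(\omega-\omega^K)/W\in[0,1)^3,\qquad R=2^Pq_{m'}(a^\circ,b^\circ),\qquad\theta=WL^2/\sigma\le L^42^{-\kappa}.
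\]
The arguments at $\omega$ are $a'=a^\circ+W(\xi_1-\xi_2)$ and $b'=b^\circ+W(\xi_3-\xi_2)$.

Let $s=\lceil30/\gamma^2\rceil$. Interpolate $2^Pq_{m'}$ at the points $(a^\circ+iW,b^\circ+jW)$, $0\le i,j\le s$, with degree $s$ in each variable. Substituting $(a',b')$ gives a polynomial $Q(\xi)$ with constant term $R$. Interpolation on this grid is a bounded linear operator that reproduces the Taylor polynomial of order $s$. So by Lemma~\ref{lemma:count}(3) the other coefficients of $Q$ are $O(\theta R)$, and $Q$ has error $O(\theta^{s+1}R)$ at admissible $\omega$. Since $\theta^{s+1}\le2^{-29L}$, we get
\[
|(a'+b')Q-f|=o(2^P\delta_0).
\]

Call a function of $\xi$ a \emph{shape} if it is the probability that a comparison formula holds for the low parts and $O(1)$ further independent uniform variables from $[W]$. Examples are $1$, $\xi_1$ and $\max(0,\xi_1-\xi_2)$. If $X$ and $Y$ are shapes, then so are $1-X$ and $XY$. In $Q$, replace each negative term $-cX$ by $-c+c(1-X)$. This writes $Q$ as a constant $R_-=(1-O(\theta))R$ plus a nonnegative combination of shapes.

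Next, $a^\circ$ is a multiple of $W$, and
\[
a'=(a^\circ-W)+W\xi_1+W(1-\xi_2)\ \text{ if }a^\circ>0,\qquad a'=W\max(0,\xi_1-\xi_2)\ \text{ if }a^\circ=0 .
\]
The same holds for $b'$. So $a'+b'$ is a constant $\ell_-\ge\max(0,a^\circ+b^\circ-2W)$ plus a nonnegative combination of shapes. Hence $(a'+b')Q$ is $\ell_-R_-$ plus such a combination, with shapes from a fixed finite list. Moreover,
\[
\ell_-R_-\ge f(\omega^K)-O(U\theta R)=f(\omega^K)-O(E_K/L).
\]
As $\ell_-R_-\ge0$, this gives $\ell_-R_-\ge g_K$.

Therefore $(a'+b')Q+\frac32 2^P\delta-g_K$ is a nonnegative combination of shapes, with coefficients $O(UR+2^P\delta)=O(L^22^P\sigma^{-2})$. Give all shapes the same number $D$ of further variables, so that they equal $\varphi_j/W^D$. Let $\alpha_j$ be a nonnegative integer within $1$ of the resulting coefficient of $\varphi_j$. This rounding costs $O(W^D)=o(2^P\delta_0)$, which proves (2) and (3).\hfill\qed

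\subsection{Regular Nodes}
\label{sect:regular}
Put $\omega_i=(x_{i-1},y_i,x_i)$. A \emph{configuration} for the summary $(a,b)$ consists of values $x_i,y_i\in[U]$ satisfying (\ref{eq:heights}), together with numbers $z_i\in[G(\omega_i)]$. Here $G$ is taken for the size of child $i$. If all children are tame, their heights and spills form a configuration.

\begin{lemma}
\label{lemma:configs}
There are at most $2^{BP}(p_m(a,b)+O(L^5\delta))$ configurations.
\end{lemma}
\textit{Proof.} Write $p^{(i)}=p_{m_i}(a_i,b_i)$. The number of configurations is at most $2^{BP}\sum_{x,y}\prod_i(p^{(i)}+2\delta)$. Expand the product according to the set $S$ of children that contribute $2\delta$. For $S=\emptyset$ the sum is at most $p_m(a,b)$, as we see by concatenating patterns.

For $S\ne\emptyset$, fix a child $j$ with $y_j=0$. The summaries of the other children determine all heights, so we may sum over these summaries independently. A child $i\ne j$ contributes at most $2\delta U^2$ if $i\in S$, and at most $1$ otherwise. Child $j$ contributes $2\delta\le\sigma^{-2}\cdot2\delta U^2$ if $j\in S$, and $O(\sigma^{-2})$ otherwise. The sum over all $j$ and $S\ne\emptyset$ is
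\[
O(B\sigma^{-2})\big((1+2\delta U^2)^B-1\big)=O(B^2\delta U^2/\sigma^2)=O(L^5\delta).
\]
\hfill\qed

\subsubsection{Constraints and Levels.}
Let $T$ be the Cartesian Tree of $y_1,\dots,y_B$, with rightmost minima as roots. We regard the $x_i$ and $y_i$ as \emph{variables} and attach two kinds of \emph{constraints} to them.

The first kind are the \emph{comparisons} $y_i\le x_{i-1}$ and $y_i<x_i$, and one comparison per edge of $T$: a parent is at most its left child and less than its right child. The \emph{level} of a comparison is the index $k\ge1$ of the first bit in which its variables differ. If their high parts are equal, the level is $\infty$.

Second, each child $i$ is a constraint on the three variables of $\omega_i$. Cut $[G(\omega_i)]$ into the intervals $[g_{k-1},g_k)$, followed by one interval of length $\alpha_j\varphi_j$ for each $j$.
\begin{itemize}
\item If $z_i\in[g_{k-1},g_k)$, the level is $k$. The offset of $z_i$ is a number $z_i'\in[\Delta_i]$, where $\Delta_i=g_k-g_{k-1}$.
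\item If $z_i$ lies in the interval for $j=j_i$, the level is $\infty$. By Lemma~\ref{lemma:tools}(2), its offset corresponds to a number $z_i'\in[\Delta_i]$, where $\Delta_i=\alpha_j$, together with a solution $w_i$ of $\Psi_j$.
\end{itemize}
In both cases let $e_i$ be the highest bit position, counted from $0$ at the least significant bit, in which $z_i'$ and $\Delta_i$ differ. The map $z_i'\mapsto(e_i,z_i'\bmod2^{e_i})$ is a bijection from $[\Delta_i]$ onto the pairs consisting of a position $e$ of a 1-bit of $\Delta_i$ and an arbitrary $e$-bit string.

The \emph{weight} of a constraint is the minimum of its level and $K$. A configuration is \emph{light} if its total weight is at most $300L$. The node is \emph{regular} if it is tame, its children are tame, and its configuration is light.

\subsubsection{Describing a Light Configuration.}
The variables $x_0$, $x_B$ and the $y$ at the root of $T$ are \emph{pinned}; their values are $a$, $b$ and $0$. A variable is \emph{deep} if it is pinned or occurs in a constraint of level $\infty$. The \emph{exposed prefix} of a deep variable is its high part. For any other variable, it is the prefix whose length is the largest weight of a constraint containing it. The exposed prefixes have at most $903L$ bits in total. We split the configuration into three parts.
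\begin{enumerate}
\item The \emph{header} consists of the exposed prefixes and a \emph{sketch} $\eta$. The sketch lists $T$, all levels, and all $j_i$ and $e_i$. It has $O(B\log L)=o(L)$ bits.
\item The \emph{low assignment} consists of the low parts of the deep variables and the tuples $w_i$.
\item The \emph{raw string} consists of the unexposed bits of the other variables and the $e_i$-bit strings. Its layout and its length $e(\eta)$ depend only on $\eta$.
\end{enumerate}
A header is \emph{valid} if its total weight is at most $300L$ and the following local conditions hold.
\begin{itemize}
\item The variables of a comparison of finite level $k$ first differ in bit $k$, in the required direction. Those of a comparison of level $\infty$ have equal high parts.
\item For a child $i$ of weight $k$, the triple $\omega_i^k$ is admissible, and bit $e_i$ of $\Delta_i$ is set. Note that the exposed prefixes determine $\Delta_i$.
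\item The pinned variables have the correct high parts.
\end{itemize}
The low assignment must satisfy the comparisons of level $\infty$ and the formulas $\Psi_{j_i}$, with the pinned low parts prescribed. Call this condition $\Phi_\eta$. If $W>1$, at most $300L/\kappa=O(1)$ constraints have level $\infty$, so $\Phi_\eta$ is a comparison formula with $O(1)$ variables. If $W=1$, it is just true or false. In either case only $O(1)$ formulas occur, once we number their variables canonically.

Conversely, take a valid header, a solution of $\Phi_\eta$, and any string of $e(\eta)$ bits. They define heights that satisfy all comparisons at the stated levels. So $T$ is the Cartesian Tree of these heights, and (\ref{eq:heights}) holds. Reversing the above bijections gives numbers $z_i\in[G(\omega_i)]$ with the stated levels, $j_i$ and $e_i$. Thus \emph{these triples correspond bijectively to the light configurations.}

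\subsubsection{The Code.}
The last $(B-1)P$ bits of the raw string, padded with zeros if necessary, are its \emph{tail}. The remaining $e'=\max(0,e(\eta)-(B-1)P)$ bits are its \emph{head}. We have $e'=O(L)$, because Lemmas~\ref{lemma:count}(2) and~\ref{lemma:layers} give
\[
e(\eta)\le(2B+1)u+B(P-2\log\sigma+O(\log L))=BP+O(L).
\]
The body of the node is $\mu_1\cdots\mu_B$ followed by the tail. It has $\nu-P$ bits, as required. The spill is $2^P\delta_0$ plus the rank of the triple (header, low assignment, head) among all such triples for $(a,b)$.

We count these triples. One with $e(\eta)\ge(B-1)P$ stands for $2^{(B-1)P}$ configurations. The others have empty heads, so there are at most $2^{O(L)}$ of them, with a constant that does not depend on $P/L$. We fix $P$ so large that this number is at most $2^P\delta_0$ and that Lemma~\ref{lemma:layers} applies. By Lemma~\ref{lemma:configs},
\[
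z<2^P\big(p_m(a,b)+O(L^5\delta)+2\delta_0\big)\le2^P\big(p_m(a,b)+\delta_{h+1}\big).
\]
It remains to choose the ranking.

\begin{lemma}
\label{lemma:unrank}
The triples can be ordered so that, given $(a,b)$, they can be unranked in $O(1)$ time with tables.
\end{lemma}
\textit{Proof.} Divide the triples into $O(1)$ classes by the formula $\Phi=\Phi_\eta$. Each class is the Cartesian product of the solutions of $\Phi$ and a set of pairs (header, head). The first factor is handled by Lemma~\ref{lemma:tools}(2). The second depends only on $\Phi$, the height and size of the node, and the high parts of $a$ and $b$. We fix these data, for which there are $n^{O(\gamma)}$ choices.

Headers are too long for one table, so we split them. Fix $\eta$. To the vertex $i$ of $T$, whose subtree spans the children $l,\dots,r$, assign the \emph{bag}
\[
\{y_i,\ y_{\mathrm{parent}(i)},\ x_{l-1},\ x_{i-1},\ x_i,\ x_r\},
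\]
omitting the second element at the root. Every constraint lies within a bag. The bags containing a given variable are connected in $T$. For $y_i$ they are those of $i$ and its children. For $x_j$ they form the path between $j$ and $j+1$, or a spine of $T$ if $j\in\{0,B\}$.

Charge the length of each exposed prefix to one vertex whose bag contains the variable. Going bottom-up, delete a vertex as soon as its remaining subtree carries more than $\gamma L$ bits. This deletes $O(1/\gamma)$ vertices and leaves $O(1/\gamma)$ components. The variables in the deleted bags form the \emph{separator}, whose prefixes have $O(\kappa/\gamma)=O(\gamma L)$ bits. The other variables fall into one \emph{group} per component, with at most $\gamma L$ exposed bits each. No constraint involves two groups.

Fix the prefixes of the separator as well. The valid headers then form either the empty set or a Cartesian product of lists, one per group, of at most $2^{\gamma L}$ entries each. We tabulate all these lists. Each of the $n^{O(\gamma)}$ pairs ($\eta$, separator prefixes) receives an interval of ranks, whose length is $2^{e'}$ times its number of valid headers. All numbers involved have $O(L)$ bits. To unrank, find the interval by Lemma~\ref{lemma:tools}(1), split the offset by $O(1)$ divisions, and look up the groups.\hfill\qed

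After unranking, a table indexed by $\eta$ locates the $O(1)$ pieces of any $x_i$, $y_i$ or $z_i'$. Tables for $g_k$ and $\alpha_j$, together with Lemma~\ref{lemma:tools}(2), then give $z_i$. The address of $\mu_i$ follows from (\ref{eq:lengths}), and a table indexed by $T$ answers range minimum queries on the $y_i$. This proves Prop.~\ref{prop:codes} for regular nodes.

\subsection{Exceptional Nodes}
Every other internal node stores an explicit \emph{record}. It consists of $O(B)$ integer fields of $O(L)$ bits, written without leading zeros, followed by a directory of fixed length $O(B\log L)$. The directory holds the field lengths, the tree $T$, which of the two cases below applies, and the weights and the matching used in the second case. A table indexed by the directory locates any field in $O(1)$ time.

A wild node has $\nu-P-\lceil\lambda\rceil$ bits available. In a tame node we extend the body by a spill of $P-28L$ bits, so that $\nu-28L$ bits are available. This spill is less than $2^P\delta_0$, which tells the decoder that the node is not regular.

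We put $\mu_1\cdots\mu_B$ at the left end of the available space, the record at the right end, and zeros in between. The bodies of the children do not reach into the spill, as they have at most $\nu-BP$ bits. It remains to bound the combined length $S$ of these bodies and the record.

\begin{description}
\item[The node or one of its children is wild.]
The fields are all $x_i$, $y_i$ and $z_i$, and the prefix sums of $\lceil\lambda_i\rceil$ over the wild children. With (\ref{eq:lengths}), the latter give the addresses.

For a tame child, Lemma~\ref{lemma:count}(2) and $\delta\le\sigma^{-2}2^{-L}$ give $z_i=O(2^{P-\lambda_i}\sigma^{-2})$. Its body and spill thus take at most $\nu_i-2\log\sigma-\lambda_i+O(1)$ bits. A wild child takes at least $P-2L$ bits less than this bound. The rest of the record takes $(2B+1)\log\sigma+O(B\log(L+\Lambda))$ bits, and the last term is at most $\Lambda/2+o(L)$. Hence
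\[
S\le\nu-\Lambda/2+2L-\chi\,(P-2L),
\]
where $\chi=1$ if some child is wild and $\chi=0$ otherwise.

If the node is wild, then $\Lambda\ge\lambda\sigma_{h+1}/\sigma=\Omega(\sqrt B\lambda)$ and $\lambda>L$, so $S\le\nu-P-\lceil\lambda\rceil$. If it is tame, then $\chi=1$ and $S\le\nu-P+4L\le\nu-28L$.

\item[All are tame, but the total weight exceeds $300L$.]
For a child of weight $k$ we store $z_i-g_{k-1}(\omega_i)$. By Lemma~\ref{lemma:layers} this number is nonnegative and $O(E_k)$, so it has at most $P-2\log\sigma-k+O(\log L)$ bits.

The comparisons form a graph of degree at most $5$ on the variables. Greedy edge coloring splits it into nine matchings, and we take one of largest weight. The two variables of a matched comparison of weight $k$ share their first $k-1$ bits, which we omit from one of them. All other bits of the variables are stored. Every height, and then every $z_i$, can be recovered in $O(1)$ time. Since $u\le\log\sigma+2\log L$,
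\[
S\le\nu+\log\sigma+O(B\log L)-300L/9\le\nu-28L .
\]
\end{description}
This completes the proof of Prop.~\ref{prop:codes}.\hfill\qed

\section{Construction of the Scheme}
\label{sect:constr}
We first give a linear-time algorithm that needs $n^{1/2+o(1)}$ bits of working space (Sect.~\ref{sect:linear}). We then move this space into the scheme itself (Sect.~\ref{sect:inplace}).

\subsection{The Linear-Time Algorithm}
\label{sect:linear}
\begin{lemma}
\label{lemma:node}
Suppose we can read the summaries and spills of a node's children, or the pattern of a leaf.
\begin{enumerate}
\item With the tables, the node's summary, its spill, and the part of its body after the children's bodies can be produced using $O(1)$ words. This takes $O(L)$ time per child, or $O(L)$ time for a leaf, plus the time for writing.
\item Each table entry used for a node of size $m$ can instead be computed in $n^{O(\gamma)}m$ time using $O(1)$ words.
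\item All tables can be built in $O(n)$ time and $n^{O(\gamma)}$ bits.
\end{enumerate}
\end{lemma}
\textit{Proof.} (1) Any height is found in $O(B)$ time by scanning the summaries. So $T$ is found naively in $O(B^3)=O(BL)$ time. The level of a child is found with $O(K)$ lookups. The sketch, header, low assignment, head and directory fit into $O(1)$ words, and the tail or the record is written field by field. Ranking reverses the proof of Lemma~\ref{lemma:unrank}, using tables for the start of an interval and for the position of an entry in its list.

The rank of a leaf is a sum of $O(L)$ numbers of completions. By reflection, each is a signed sum of $O(1)$ binomial coefficients of $O(L)$ bits. Leaves with $\nu>\tau P$ are written in $O(1)$ scans of the pattern.

(2) The binomial coefficients are computed directly, and the $g_k$ and $\alpha_j$ as in Lemma~\ref{lemma:layers} and Sect.~\ref{sect:patterns}. Lengths of lists, positions in lists, and starts of intervals are obtained by $O(1)$ nested loops over strings of $O(\gamma L)$ bits that test the local conditions. The remaining entries are simple functions of a sketch or a directory.

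(3) Compute the product $4^{-m}\binom{2m}{m}$ once for each node size. The sizes decrease geometrically, so this takes $O(n)$ time. Each further evaluation of $q_m$ takes $n^{1/2+o(1)}$ time, and $n^{O(\gamma)}$ evaluations and other steps remain.\hfill\qed

We encode the nodes in postorder, which writes the bodies from left to right. \emph{Buffers} hold the pattern of the current leaf and, for each height, the summaries and spills of the finished children of the current node. They take $O(L^2+HBL)=O(L^{5/2})$ bits. There are $O(n/L)$ nodes, so the time is $O(n)$.

To obtain the pattern of a prefix $A[1,m]$, we run the scan of Sect.~\ref{sect:depth} with a two-level compressed stack \cite{barba15,drs17}. Divide the positions into \emph{chunks} whose sizes lie between $\sqrt m$ and $L\sqrt m$ and agree up to a constant factor. We store all stack positions in the current chunk and in the topmost earlier chunk that has any. Of every other chunk we store only its topmost stack position.

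When the explicit earlier chunk runs empty, we \emph{restore} the next one. To do so, we scan it leftwards from its topmost stack position and collect the strict record minima. The scan is charged to the chunk that ran empty, which happens only once to each chunk. This takes $O(m)$ time and $\sqrt m\,L^{O(1)}$ bits in total.

Restoring a chunk need not cost any comparisons. We let the chunks be the nodes of a suitable height, or runs of blocks if $t$ is small, and remember their summaries, spills and addresses. The depths in a finished chunk can then be decoded in time linear in its size. By Lemma~\ref{lemma:depth} they have the same strict record minima as $A$. So only the $2n$ comparisons of the scan itself remain.

\subsection{$O(\log n)$-bit Solution}
\label{sect:inplace}
For small $t$, Sect.~\ref{sect:size} leaves at least $n^{3/4}/2$ of the permitted bits unused. They accommodate the tables, the stack and the buffers. The $O(M)$ words for building the structure on the blocks are covered by the term $O(ML)$ there.

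For large $t$ there may be no spare room, and we borrow a prefix of the output. Let $v_1$ and $v_2$ be the lowest nodes on the leftmost path with sizes at least $n^{2/3}$ and $n^{2/5}$, respectively. Let $v_3$ be the leftmost node of height $8$. Their sizes are
\[
m_1=n^{2/3+o(1)},\qquad m_2=n^{2/5+o(1)},\qquad L^3\le m_3\le L^{O(1)}.
\]
The body of $v_k$ is a prefix of the scheme and depends only on $A[1,m_k]$. It has at least $m_k/2$ bits, by Def.~\ref{def:code} and $\lambda\le\nu/\sigma_h$. Call the first $\lfloor m_k/2\rfloor$ bits of the scheme \emph{area $k$}. We make four passes. In pass $k\le3$, area $k$ is the working space, and all output to it is suppressed.
\begin{enumerate}
\item Encode the root as in Sect.~\ref{sect:linear}. The tables, stack and buffers fit into area~1. Chunks inside $v_1$ cannot be decoded, so we keep the stack positions inside $v_1$ in a separate compressed stack, which is restored from $A$. This costs $O(m_1)=o(n)$ extra comparisons. Afterwards the scheme is correct outside area~1.
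\item Encode $v_1$ in the same way, restoring all chunks from $A$. The stack now has $n^{1/3+o(1)}$ bits, so everything fits into area~2. This takes $O(n)$ time, including the tables, and $O(m_1)$ comparisons. Afterwards the scheme is correct outside area~2.
\item Encode $v_2$, keeping only the buffers, which fit into area~3. Each $c_i$ is computed by a leftward scan of $A[1,i]$ that counts the strict record minima of $A[1,i-1]$ that are at least $A[i]$. Table entries are computed when needed, by Lemma~\ref{lemma:node}(2). The time is $n^{O(\gamma)}m_2^2=o(n)$. Afterwards the scheme is correct outside area~3.
\item Encode $v_3$ without buffers. Whenever a summary, a spill or some $c_i$ is needed, recompute it recursively. The recursion has depth at most ten, and each level uses $O(1)$ words. The time is $n^{O(\gamma)}=o(n)$.
\end{enumerate}
Outside the scheme, all passes use $O(1)$ words. Together they take $O(n)$ time and make $2n+o(n)$ comparisons. This completes the proof of Thm.~\ref{thm:main}.\hfill\qed

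\section{Application to Succinct Trees}
\label{sect:app}
The number $C_n$ also counts the binary trees with $n$ nodes and the ordered trees with $n+1$ nodes. So our bounds carry over to both families with the same redundancy.

\begin{corollary}
Within the space and query time of Thm.~\ref{thm:main}, and with the same table, one can store
\begin{enumerate}
\item a binary tree with $n$ nodes, numbered in inorder, supporting lowest common ancestors;
\item an ordered tree with $n+1$ nodes, numbered in preorder, supporting depths, ancestor tests and distances.
\end{enumerate}
\end{corollary}
\textit{Proof.} For (1), let $A$ list the depths of the nodes in inorder. The lowest common ancestor of $i\le j$ is then $\rmq_A(i,j)$.

For (2), number the root $0$ and let $A[i]$ be the depth of node $i\ge1$. Then $d_i=A[i]-1$, and our query algorithm also returns the minimum of $d$ over the range. The lowest common ancestor of $i<j$ has depth $\min(d_{i+1},\dots,d_j)$. Together with the depths of $i$ and $j$, this answers all three queries.\hfill\qed

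\section{Concluding Remarks}
We have shown that a linear-time construction with a constant number of words is compatible with every redundancy down to one bit, and with query time $O(1+\log(n/r)/\log\log n)$ at redundancy $r\ge1$. The constants in our proof are large, and we make no claim of practicality.

The natural strengthening of Thm.~\ref{thm:main} would dispense with the table at query time. Cor.~\ref{cor:all} achieves this for $r\ge n^\epsilon$. Whether $\lceil\log C_n\rceil+O(1)$ bits in total allow worst-case query time $O(\log n/\log\log n)$ on the word-RAM remains open. Within our approach, this would require counting headers and evaluating $q_m$ to $\Theta(\log n)$ bits without precomputation, in constant time per level.

\end{document}
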